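\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Optimal Space for Random Access to Grammar-Compressed Strings with $t$ Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study the space needed to return a character of a compressed string with a prescribed number $t$ of memory probes. Let $n$ be the size of a grammar deriving a string of length $L$, and let cells have $\Theta(\log L)$ bits. Chen, Verbin and Yu proved that polynomial space can force $t\ge(\log L)^{1-\eps}$. Duyster and Kociumaka later found the query time up to a constant factor for most parameters. This constant sits in the exponent of the space.

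We determine the exponent. For every $t\le\log L$ and every $n$ between $C\log^8L$ and $L$, the optimal space is $n(L/n)^{1/t}$ up to a $\polylog L$ factor. For strings of length $\poly(n)$ we go down to constant factors. With $R=L/(n\log L)$ and $\tau=R^{1/t}\ge2$, we show that $t$ probes require $\Omega(n\tau/\log\tau)$ cells, and we give a new data structure with $O(n\tau/\log\tau)$ cells and $t+O(1)$ probes. For $t\ge\sqrt{\log R}$ the extra probes are not needed. As a function of $n$ alone, we show that the query time in polynomial space is $\Theta(\sqrt n)$.

All results are in the cell-probe model. The lower bounds allow 2-sided error and use binary strings, and the data structures are deterministic.
\end{abstract}

\section{Introduction}

Repetitive text is often kept as a grammar, and one would like to read a character of it without expanding the rest. Suppose the grammar has size $n$ and the text has length $L$. Bille et al.~\cite{bille} achieved access time $O(\log L)$ in space $O(n)$, and later work traded space for time~\cite{bcpt,gjl,dk}. Block trees~\cite{blocktrees} and the related structure of Kempa and Prezza~\cite{kp} give a particularly simple trade-off: $t$ probes suffice in space $O(tn(L/n)^{1/t})$.

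On the other side, Chen, Verbin and Yu~\cite{cvy} used lopsided set disjointness~\cite{patrascu} to show that polynomial space requires time $(\log L)^{1-\eps}$, or $n^{1/2-\eps}$, when $L$ is about $2^{\sqrt n}$. The strongest published bound is due to Duyster and Kociumaka~\cite{dk}. For $S$ cells of $w=\Theta(\log L)$ bits they show that the query time is $\Theta(\log(L/(Sw))/\log(S/n))$, provided that $S\ge n\log^{\eps}L$ and $n\ge\log^{2+\eps}L$. Read as a bound on space, this gives roughly $S\ge n(L/n)^{\Omega(1/t)}$, with an unspecified constant in the exponent. Could ten probes do what a block tree does with twenty?

In this paper we show that they cannot. For $n\ge C\log^8L$, with $C$ a constant, and $t\le\log L$, every data structure with $t$ probes needs
\[
S=\Omega\bigl(n\,(L/n)^{1/t}/\log^8L\bigr)
\]
cells (Theorem~\ref{thm:main}). Equivalently, $t\ge\log(L/n)/\log((S/n)\polylog L)$, and the leading constant $1$ is optimal. The hard grammars are random branching programs. We prove that in the associated communication game the querier must send more than $\log(L/n)$ bits, even if she receives $n/\polylog L$ bits in return.

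In terms of $n$, the bounds of~\cite{cvy} left the query time between $n^{1/2-\eps}$ and $O(\sqrt{n\log n})$, and the critical range of $L$ is excluded in~\cite{dk}. We show that the answer is $\Theta(\sqrt n)$ for all space bounds from $n^{1+\eps}$ to $\poly(n)$ (Theorem~\ref{thm:sqrt}).

For less-compressible strings, where $L\le\poly(n)$, we can remove the logarithmic slack. Put $R=L/(n\log L)$ and $\tau=R^{1/t}$. We prove that $t$ probes require $\Omega(n\tau/\log\tau)$ cells (Theorem~\ref{thm:poly}), all the way down to linear space. The proof combines cell sampling~\cite{ptw,larsen} with the planting trick, in the form used by Mossel et al.~\cite{mnsz} for the spread lemma. The division by $\log\tau$ is necessary: we give a data structure with $O(n\tau/\log\tau)$ cells and $t+O(1)$ probes (Theorem~\ref{thm:upper}), where~\cite{dk} uses $O(n\tau)$ cells and $O(t)$ probes. It follows that the optimal space is
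\[
\Theta\bigl(t\,n\,R^{1/t}/\log R\bigr)\qquad\text{for all }\sqrt{\log R}\le t\le\log R .
\]
The gaps that remain are listed in Section~\ref{sec:ext}.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and take logarithms to base $2$. In the cell-probe model~\cite{yao81} a data structure has $S$ cells of $w$ bits. A query reads at most $t$ cells, chosen adaptively, and pays nothing for computation. A data structure has \emph{2-sided error} if the preprocessing and the querier share random coins, and every query on every input is answered correctly with probability at least $2/3$. Given a distribution on inputs and queries, we can always fix the coins so that the average error is at most $1/3$.

A \emph{grammar} of size $n$ is a sequence of $n$ rules, each of the form $A\to0$, $A\to1$, or $A\to BC$ with $B$ and $C$ defined earlier. We identify a symbol with the string it derives. The grammar derives its last symbol. The \emph{junction} of $A\to BC$ is the boundary between $B$ and $C$ inside $A$.

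\begin{definition}[Grammar Random Access]
The parameters are $n\le L$. Preprocess a grammar of size at most $n$ that derives $s\in\{0,1\}^L$, so that $s[q]$ can be returned for any position $q$.
\end{definition}

We assume that $n$ is sufficiently large, and throughout we put
\[
h=\lceil\log L\rceil,\qquad R=\frac{L}{nh}.
\]
A shorter string can be padded with zeros to length $L$ using at most $2h$ more rules, by repeated doubling.

\section{Lower Bound for Grammar Random Access}

Section~\ref{sec:layered} defines the hard grammars and Section~\ref{sec:comm} proves a communication lower bound for them. Section~\ref{sec:together} derives the bounds for data structures.

\subsection{Layered Grammars}\label{sec:layered}

\begin{definition}[Layered Grammar]
A layered grammar of width $W$, depth $d$ and leaf length $\ell$ consists of leaf strings $g_{0,u}\in\{0,1\}^\ell$ for $u\in[W]$, and tables $\pi_j:[W]\times\{0,1\}\to[W]$ for $j\in[d]$. It derives $g_{d,1}g_{d,2}\cdots g_{d,W}$, where
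\[
g_{j,u}=g_{j-1,\pi_j(u,0)}\;g_{j-1,\pi_j(u,1)} .
\]
\end{definition}

The string has length $L'=W2^d\ell$. Apart from the leaves, it needs at most $W(d+1)$ rules. Its derivation consists of $W$ complete binary trees. A \emph{node} of level $j$ is an aligned interval of $2^j\ell$ positions, and its \emph{label} is the index $u$ of the symbol $g_{j,u}$ that the derivation places there. The nodes do not depend on the tables, but the labels do.

\begin{example}
Let $W=3$, $d=2$, $\ell=1$, with leaves $0,1,1$. If $\pi_1$ has rows $(1,2),(3,1),(2,3)$, then level~1 consists of $01,10,11$. If $\pi_2$ has rows $(2,1),(3,3),(1,2)$, then the string is $1001\,1111\,0110$.
\end{example}

\subsection{The Communication Lower Bound}\label{sec:comm}

Take $\ell=1$, $W=\lfloor n/(2h)\rfloor$ and $d=\lfloor\log(L/W)\rfloor$, so that $L/2<L'\le L$. Bob holds a layered grammar $G$ whose leaves and table entries are independent and uniform. Alice holds an independent uniform position $q\in[L']$ and must output $s[q]$.

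\begin{lemma}\label{lem:comm}
There is a constant $C_0$ with the following property. Suppose that in a deterministic protocol Alice sends $a$ bits and Bob sends $b$ bits, in a fixed order of turns. If $a\le\log(L/n)$ and $n\ge C_0(b+h)h^6$, then Alice is correct with probability less than $2/3$.
\end{lemma}

Bob could help Alice by pointing out many paths that merge into one symbol. To rule this out, we examine each node at the moment when it first becomes a likely place for $q$. Few of the nodes examined can merge, and at that moment each of them is still unlikely to contain $q$.

\begin{proof}
Put $m=\lfloor W/(10^6h^4)\rfloor$ and $\Delta=\lceil m/(20000h)\rceil$. For large $C_0$ we have $d+1\le h$ and
\[
b+2h+7\le\Delta\le m/800 .
\]
For a partial transcript $T$, let $X_T$ be the set of Alice's inputs consistent with $T$. It depends on $T$ alone, and given $G$ and $T$ the position $q$ is uniform in $X_T$.

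We extend the protocol: as long as $|X_T|>m$, Alice announces which half of $X_T$ contains $q$. She now sends at most $2h$ bits, so there are at most $2^{b+2h}$ complete transcripts. Call a run \emph{short} if no halving takes place. For fixed $G$ the original protocol has at most $2^a$ transcripts, so a run is short with probability at most $2^am/L'\le2m/n\le0.01$. Every other run ends with $m/2\le|X_T|\le m$.

\smallskip\noindent\emph{The list of a transcript.}
A node $z$ is \emph{heavy} for $T$ if $|z\cap X_T|\ge|X_T|/m$. Initially no node is heavy, because $W>m$. After each bit of Alice, append to a list all heavy nodes not yet in it, from top to bottom and from left to right. The list depends only on the transcript, and each node in it comes after its parent. It has at most $2hm$ nodes per level and at most $2h^2m$ nodes in total. At the end it contains every leaf in $X_T$.

Given $G$, classify the listed nodes in order. Roots are \emph{clean}. A child of a clean node is \emph{dirty} if an earlier clean node of its level has the same label, and is clean otherwise. The remaining nodes lie below dirty nodes and are not classified. Clean nodes of one level have distinct labels.

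\smallskip\noindent\emph{Typical grammars.}
Fix a complete transcript $T$ with $X_T\ne\emptyset$, and draw $G$ without conditioning on $T$. Reveal table entries only when the classification needs them. Since clean nodes have distinct labels, each child of a clean node uses a new entry. Given the past, it is therefore dirty with probability at most $2hm/W$. The probability of $\Delta$ or more dirty nodes is at most
\[
\binom{2h^2m}{\Delta}\Bigl(\frac{2hm}{W}\Bigr)^{\Delta}\le\Bigl(\frac{4eh^3m^2}{W\Delta}\Bigr)^{\Delta}\le2^{-\Delta}.
\]
Given the tables, the clean leaves in $X_T$ carry at most $m$ independent uniform bits. Alice's outputs on them are fixed by $T$. By Hoeffding's inequality, the right outputs on these leaves outnumber the wrong ones by more than $m/20$ with probability at most $e^{-m/800}\le2^{-\Delta}$.

Call $G$ \emph{typical} if neither event occurs for any $T$. By a union bound, $G$ is atypical with probability at most $2^{b+2h+1-\Delta}<0.02$.

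\smallskip\noindent\emph{The leaf $q$ is usually clean.}
Fix a typical $G$ and run the protocol on a random $q$. Call a bit of Alice \emph{surprising} if it shrinks $X_T$ by a factor larger than $200h$. The probability that some bit is surprising is at most $2h/(200h)=0.01$.

A node appended after an unsurprising bit was not heavy before that bit. It thus contains at most a $200h/m$ fraction of the new $X_T$. Whether it is dirty is determined by $G$ and the transcript up to that bit. Summing over Alice's bits, the probability that $q$ lies in a dirty node appended after an unsurprising bit is at most
\[
\frac{200h}{m}\,\E[\text{number of dirty nodes}]\le\frac{200h}{m}(\Delta-1)\le0.01 .
\]
So the leaf $q$ is clean except with probability $0.02$.

Finally consider $\Pr[\text{right}]-\Pr[\text{wrong}]$. Atypical grammars contribute at most $0.02$, short runs $0.01$, and leaves that are not clean $0.02$. Everything else contributes at most $(m/20)/(m/2)=0.1$. The total is less than $1/3$.
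\end{proof}

\subsection{Putting it Together}\label{sec:together}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, whenever $C(tw+h)h^6\le n\le L$, every 2-sided-error data structure for grammar random access with $t\ge1$ probes satisfies
\[
S\ge\frac{n}{C\,t\,w\,h^6}\Bigl(\frac Ln\Bigr)^{1/t}.
\]
\end{theorem}

\begin{proof}
Let $C=8C_0$. The padded grammars of Section~\ref{sec:comm} have size at most $Wh+2h+2\le n$. Fix the coins for that distribution. We use the usual simulation of probes by messages~\cite{mnsw}, with pages in place of cells. Divide the memory into pages of $P=\lfloor n/(2C_0twh^6)\rfloor$ cells. For each probe, Alice names a page and Bob sends all of it.

Bob sends $b=tPw$ bits, so $n\ge C_0(b+h)h^6$. Lemma~\ref{lem:comm} gives $t\lceil\log\lceil S/P\rceil\rceil>\log(L/n)\ge0$. Hence $S>P$ and $t\log(2S/P)>\log(L/n)$. The theorem follows since $P\ge n/(4C_0twh^6)$.
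\end{proof}

The worst case in terms of $n$ has $n<h^2$, which Theorem~\ref{thm:main} does not cover. For it we use a second family of grammars, built in Appendix~\ref{app:matrix}.

\begin{lemma}\label{lem:matrix}
There is a constant $c$ such that, for all large $k$, if $n\ge ck^2+2h$ and $L\ge k^{ck}$, then every 2-sided-error data structure for grammar random access satisfies $t(w+k\log S)=\Omega(k^2\log k)$.
\end{lemma}

\begin{theorem}\label{thm:sqrt}
Let $w=\Theta(h)$, $5h\le n\le L$ and $n^{1+\eps}\le S\le\poly(n)$ for a constant $\eps>0$. With or without 2-sided error, the optimal query time is
\[
\Theta\Bigl(\min\Bigl(\frac{\log L}{\log n},\ \frac{n\log n}{\log L}\Bigr)\Bigr).
\]
Its maximum over $L$ is $\Theta(\sqrt n)$, attained at $\log L=\Theta(\sqrt n\log n)$.
\end{theorem}

\begin{proof}
Take the largest $k$ with $ck^2\le n/2$ and $k^{ck}\le L$. Lemma~\ref{lem:matrix} gives $t=\Omega(\min(k^2\log k/h,\ k\log k/\log n))$. By maximality, $k=\Omega(\sqrt n)$ or $k\log k=\Omega(h)$. In the first case $t=\Omega(\min(n\log n/h,\sqrt n))$. This suffices, as $\sqrt n$ is the geometric mean of the two terms in the theorem. In the second case $t=\Omega(\min(k,h/\log n))=\Omega(h/\log n)$.

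For the upper bound, reading the whole grammar takes $O(n\log n/h)$ probes, as noted in~\cite{cvy}. The bound $O(h/\log n)$ is in~\cite{dk}. It also follows from Theorem~\ref{thm:upper} below with $\tau=n^{\eps/2}$, or by storing $s$ itself if $R<n^{\eps/2}$.
\end{proof}

\section{Lower Bound for Less-Compressible Strings}\label{sec:poly}

When $L$ is polynomial in $n$, a cell has room for only $O(1)$ rules. This allows a bound that loses only a constant factor in space. In this section all constants may depend on the constant $c$ below.

\begin{theorem}\label{thm:poly}
Let $L\le n^c$ and $w\le ch$ for a constant $c$. Let $1\le t\le\log R$ and $\tau=R^{1/t}$. Every 2-sided-error data structure for grammar random access with $t$ probes has $S=\Omega(n\tau/\log\tau)$.
\end{theorem}

The idea is to sample cells, add the cells probed by one random query, and look at all queries that these cells answer. If there are many, they branch off the path of the chosen query many times. Each such branching reveals $\Omega(\log n)$ bits about a rule.

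\subsection{The Hard Distribution}

Let $\ell=\lfloor\frac12\log n\rfloor$. All strings of length at most $\ell$ together need at most $2\sqrt n$ rules. In particular, every string of length $\ell\lfloor n/2\rfloor$ is an instance after padding. Applying Fano's inequality to each bit of a uniformly random such string gives $Sw=\Omega(n\ell)$, that is,
\begin{equation}\label{eq:trivial}
S=\Omega(n).
\end{equation}

Let $W=\lfloor n/(K\log R)\rfloor$ and $d=\lfloor\log(L/(W\ell))\rfloor$, so that $L/2<L'\le L$. Since $d\le2\log R+\log K+O(1)$, a large constant $K$ gives $W(d+1)\le n/2$. Layered grammars with these parameters are then instances after padding. We use those with $\pi_j(u,0)=u$ and $\pi_j(u,1)=\sigma_j(u)$, where $\sigma=(\sigma_1,\dots,\sigma_d)$ is a tuple of permutations of $[W]$. Put $m=\lceil200\ln n\rceil$. The following list-decoding property is proved in Appendix~\ref{app:list}.

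\begin{lemma}\label{lem:list}
There are leaf strings and a number $\Lambda=\polylog n$ such that at least half of all tuples $\sigma$ have the following property. For every level $j$, every $Z\subseteq[2^j\ell]$ with $|Z|\ge m$, and every $f:Z\to\{0,1\}$, at most $\Lambda$ indices $u$ have $g_{j,u}$ agreeing with $f$ on at least $0.6|Z|$ positions.
\end{lemma}

Fix these leaves. Let $\sigma$ be uniform among the tuples with this property, and let $q$ be uniform in $[L']$. Fix the coins of the data structure. By~\eqref{eq:trivial} we have $S\ge t$, so we may assume that every query $x$ probes a set $A(x)$ of exactly $t$ distinct cells.

\subsection{Counting Forks}

Let $0<p<1$. Let $V$ contain each cell independently with probability $p$, independently of $\sigma$ and $q$. Define
\[
U=V\cup A(q),\qquad Q=Q(U)=\{x\in[L']:A(x)\subseteq U\}.
\]
A node $z$ is \emph{rich} if $|z\cap Q|\ge m$. It is \emph{accurate} if the data structure errs on at most $0.4|z\cap Q|$ positions of $z\cap Q$. It is \emph{good} if it is rich and accurate. A \emph{fork} is a node with two good children. Let $F$ be the number of forks that contain $q$.

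\begin{lemma}\label{lem:many}
$\E[F]\ge\frac1{12}(\log(Rp^t)-c_1)$ for a constant $c_1\ge0$.
\end{lemma}

\begin{proof}
Fix $\sigma$. For a set $U_0$ of cells and $x\in Q(U_0)$,
\[
\Pr[q=x,\ U=U_0]=\frac{p^{|U_0|-t}(1-p)^{S-|U_0|}}{L'}=\frac{\Pr[V=U_0]}{L'p^t}.
\]
So $q$ is uniform in $Q$ given $(\sigma,U)$. Summing over $x$ and $U_0$ also gives $\Pr[|Q|<L'p^t/24]\le1/24$.

The maximal inaccurate nodes are disjoint. The number of positions of $Q$ inside them is therefore at most $1/0.4$ times the number of errors in $Q$. Averaging over $(\sigma,U)$, the probability that $q$ lies in an inaccurate node is at most $(1/3)/0.4=5/6$.

Now fix $(\sigma,U)$ and an integer $f\ge0$. We count the positions $x\in Q$ that lie in no inaccurate node and in at most $f$ forks. Let $z$ be the highest node containing $x$ that is not rich. It exists because $\ell<m$, and all its proper ancestors are good. We describe $x$ by its root, the level of $z$, at most $f+1$ direction bits, and its rank in $z\cap Q$. A direction is needed only at forks and for the last step into $z$, since every other step goes to the unique good child. So there are at most $W(d+1)2^{f+1}m$ such positions.

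Take $f=\lfloor\log(L'p^t/(1152\,W(d+1)m))\rfloor$. As $W(d+1)m=O(nh)$, we have $f\ge\log(Rp^t)-c_1$. If $f<0$ there is nothing to prove. Otherwise, when $|Q|\ge L'p^t/24$, the positions just counted form at most a $1/24$ fraction of $Q$. Hence $\Pr[F>f]\ge1-\frac56-\frac1{24}-\frac1{24}=\frac1{12}$.
\end{proof}

\begin{lemma}\label{lem:few}
$\E[F]\le c_2(pS/W+t)$ for a constant $c_2>0$.
\end{lemma}

\begin{proof}
Draw one set $V$ and independent uniform queries $q_1,\dots,q_W$. Let $U_i=V\cup A(q_i)$. Call a pair $(j,u)$ \emph{marked} if, for some $i$, the level-$j$ node containing $q_i$ has label $u$ and is a fork with respect to $U_i$. The least such $i$ is its \emph{witness}. Let $k_j$ be the number of marked pairs of level $j$, and let $k=\sum_jk_j$.

Given $(\sigma,V)$, let $\theta_{j,u}$ be the probability that a single query marks $(j,u)$. Since the $\sigma_j$ are permutations, the level-$j$ label above a uniform position is uniform, and so $\theta_{j,u}\le1/W$. The pair is thus marked with probability $1-(1-\theta_{j,u})^W\ge W\theta_{j,u}/2$. Summing gives $\E[k]\ge W\,\E[F]/2$.

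We now encode $\sigma$ for a decoder who knows $V$ and the $q_i$.
\begin{enumerate}
\item Write the contents of $V$, and then the contents of the cells probed by each $q_i$, in order. This takes $w(|V|+tW)$ bits. By simulating all queries, the decoder obtains each $Q(U_i)$ and the answers of the data structure on it.
\item For each $i$, list the levels at which it is a witness. This takes $W+k(1+\lceil\log d\rceil)$ bits.
\item Treat $j=1,\dots,d$ in turn. At this point the decoder knows all strings $g_{j-1,u}$. For each marked $(j,u)$ it also knows, as an interval, the fork above the witness. The children of this fork are good and have labels $u$ and $\sigma_j(u)$. By Lemma~\ref{lem:list}, each of these labels lies in a list of size at most $\Lambda$ that the decoder can compute. Write the two ranks in $2\lceil\log\Lambda\rceil$ bits. After all marked pairs of level $j$, write the rest of $\sigma_j$ in $\lceil\log(W-k_j)!\rceil$ bits.
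\end{enumerate}
The code is prefix-free. The tuple $\sigma$ is independent of $V$ and the $q_i$, and has entropy at least $d\log W!-1$. Also $W!/(W-k_j)!\ge(W!)^{k_j/W}\ge(W/e)^{k_j}$. Comparing the expected length with the entropy gives
\[
\E[k]\,\bigl(\log W-O(\log\log n)\bigr)\le w(pS+tW)+W+d+1 .
\]
Since $W=\Omega(n/\log n)$ and $w=O(\log n)$, we get $\E[k]=O(pS+tW)$.
\end{proof}

\begin{proof}[Theorem~\ref{thm:poly}]
Let $x=c_1+24c_2$. If $\tau\le2^x$, then~\eqref{eq:trivial} suffices. Otherwise take $p=2^x/\tau$, so that $\log(Rp^t)=xt$. Lemma~\ref{lem:many} gives $\E[F]\ge2c_2t$, and then Lemma~\ref{lem:few} gives $pS\ge tW$. Hence $S\ge2^{-x}tW\tau=\Omega(tn\tau/\log R)=\Omega(n\tau/\log\tau)$.
\end{proof}

\section{Optimality}

We first show that Theorem~\ref{thm:main} has the right exponent. The data structure is essentially that of Kempa and Prezza~\cite{kp}. We repeat it because we need the exact number of probes.

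\begin{lemma}\label{lem:block}
If $w\ge h$ and $R\ge1$, then for every $t\ge1$ there is a deterministic data structure with $t$ probes and $O(tnR^{1/t})$ cells.
\end{lemma}

\begin{proof}
Let $\ell_j=\lceil hR^{j/t}\rceil$. Fix one occurrence in $s$ of each symbol that is used. Every substring of $s$ of length at least two occurs across one of the junctions fixed in this way. At level $t-1$, cut $s$ into blocks of length $\ell_{t-1}$, anchored at their left ends. At each level $0\le j<t-1$, take $\lceil\ell_{j+1}/\ell_j\rceil$ consecutive blocks of length $\ell_j$ on either side of each junction, anchored at the end facing it. Blocks are truncated at the ends of $s$.

Each block gets one cell. A block of level $0$ or of length one stores its characters. Any other block stores a junction across which it occurs, and the distance from its anchor to that junction. There are at most $(n-1)(\ell_j-1)+2\le L$ possible contents for $j>0$, so they fit in a cell. Each probe either returns the answer or moves the query to a block one level lower.
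\end{proof}

If $R<1$, then $s$ itself fits in $n$ cells. Together with Theorem~\ref{thm:main} we obtain the following.

\begin{corollary}\label{cor:exponent}
Let $h\le w=O(h)$, $1\le t\le h$ and $Ch^8\le n\le L$ for a large constant $C$. With or without 2-sided error, the optimal space for $t$ probes is $n(L/n)^{1/t}$ up to a factor $\polylog L$.
\end{corollary}

Lemma~\ref{lem:block} exceeds the bound of Theorem~\ref{thm:poly} by a factor $\log R$. The next theorem removes this factor. It holds for strings of any length.

\begin{theorem}\label{thm:upper}
There is a constant $C_1$ such that, for $w\ge C_1h$ and every $2\le\tau\le R$, there is a deterministic data structure for grammar random access with $O(n\tau/\log\tau)$ cells and $\log_\tau R+O(1)$ probes.
\end{theorem}

We use two known results. First, every grammar can be replaced by one of size $O(n)$, with right-hand sides of constant length, in which each nonterminal on a right-hand side is at most half as long as the left-hand side~\cite[Theorem~1]{ganardi}. Second, a set of $w^{O(1)}$ keys of $w$ bits can be stored in linear space so that predecessor search takes $O(1)$ probes~\cite{fw}. These tools are also combined in~\cite{dk}, whose first and last steps we follow. Our saving comes from charging each symbol in proportion to its length and then shifting the scales.

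\begin{proof}
Suppose first that $\log\tau>h^{2/3}$. Apply Lemma~\ref{lem:block} with $t=\lceil\log_\tau R\rceil+1\le h^{1/3}+2$. The space is $O(tn\tau^{1-1/t})$. This suffices because $\tau^{1/t}=2^{\Omega(h^{1/3})}$, while $t\log\tau=O(h^2)$.

For the remaining case, let $\tau=2^b$ with an integer $2\le b=O(h^{2/3})$. We achieve $O(n\tau/b)$ cells and $(1+c/b)(\log R)/b+O(1)$ probes, for an integer constant $c\ge1$. Since $(1+c/b)/b\le1/(b-c)$, a general $\tau$ is then handled by $b=\lceil\log\tau\rceil+c$.

\smallskip\noindent\emph{Pieces and scales.}
Apply~\cite{ganardi} and make the rules binary again. Now a downward path in a derivation tree has $O(1)$ nodes with length in any range $(x,2x]$. For $|A|>x\ge1$, the \emph{$x$-pieces} of $A$ are the maximal nodes of length at most $x$ in its derivation tree. Each is a child of a node longer than $x$. There are $O(|A|/(2^ix))$ nodes with length in $(2^ix,2^{i+1}x]$, so $A$ has $O(|A|/x)$ pieces. An interval of at most $2x$ positions meets only $O(1+\log(|A|/x))$ pieces, because a node longer than $x$ that meets it contains its first, middle or last position.

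Let $\ell_j=h2^{\theta+bj}$, with $\theta\in\{0,\dots,b-1\}$ chosen later. Let $J=\lceil(\log R)/b\rceil$, so that $\ell_J\ge L/n$.

A query first finds its $(L/n)$-piece of $s$. For this we cut $s$ into intervals of length $\lceil L/n\rceil$ and keep a predecessor structure on the pieces meeting each. This costs $O(n)$ cells and $O(1)$ probes. A query finishes in a symbol $A$ with $|A|\le\ell_0$. Such a symbol is stored explicitly, in at most $1+|A|/h\le1+\tau|A|/\ell_0$ cells.

\smallskip\noindent\emph{Phases.}
Divide $[0,J]$ into $\lceil J/b\rceil$ ranges $[j_0,j_1]$ with $j_1-j_0\le b$, consecutive ranges sharing an endpoint. The phase $[j_0,j_1]$ owns the set $\mathcal A$ of symbols with $\ell_{j_0}<|A|\le\ell_{j_1}$. Let $n'=|\mathcal A|$, and let $\mathcal B$ be the multiset containing each $A\in\mathcal A$ and its two children. The phase converts a position in a symbol of $\mathcal A$ into a position with the same character in a symbol of length at most $\ell_{j_0}$. It is skipped if the current symbol is already that short.

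Fix $j_0<j\le j_1$. Call a symbol of $\mathcal B$ \emph{short} if its length is at most $\ell_j$, and \emph{long} otherwise. Long symbols belong to $\mathcal A$. The \emph{$j$-words} are the short symbols, together with the prefixes and suffixes of length $\ell_j$ of the long symbols. Any string of length at most $\ell_j$ that occurs in a symbol of $\mathcal B$ is a concatenation of at most two substrings of $j$-words. To see this, descend until the occurrence lies in a short symbol or crosses a junction.

We build an array of \emph{$(j-1)$-blocks}, which are strings of length at most $\ell=\ell_{j-1}$ that occur in symbols of $\mathcal B$. Each $j$-word gets a \emph{map} of $O(h)$ bits. For each position of the word, the map determines a block and a position in it with the same character. A short symbol is simply cut into consecutive blocks, and its map is the index of the first. We describe prefixes of long symbols next. Suffixes are symmetric.

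\smallskip\noindent\emph{Maps for prefixes.}
Form a labeled forest on the long symbols $A\to BC$. If $B$ is long, then $A$ has parent $B$ and an empty label. If only $C$ is long, then $A$ has parent $C$ and label $B$. Otherwise $A$ is a root with label $BC$. Reading the labels from $A$ to its root gives a prefix $P(A)$ of $A$ that is longer than $\ell_j$.

Repeatedly mark a lowest node whose remaining subtree has at least $b^2$ nodes, and set that subtree aside. This marks at most $n'/b^2$ nodes, and every component of unmarked nodes has fewer than $b^2$ nodes. For a marked node, cut its prefix of length $\ell_j$ into $\tau$ consecutive blocks.

For an unmarked node $E$, let $D(E)$ be the total length of the labels from $E$ to the top of its component, inclusive. Make the first $\ell$ characters of $P(E)$ a block. Also, for each multiple $y$ of $\ell$ with $D(E)-|\mathrm{label}(E)|<y\le D(E)$, make a block $(E,y)$ from positions $D(E)-y+1,\dots,D(E)-y+\ell$ of $P(E)$. A position $i\le\ell_j$ in an unmarked $A$ is located as follows.
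\begin{itemize}
\item If $i\le\ell$, use the first block of $A$.
\item Otherwise, if $i>D(A)$, the top of the component has a marked parent. Use position $i-D(A)$ of that parent.
\item Otherwise let $y$ be the multiple of $\ell$ with $1\le i-D(A)+y\le\ell$. Then $0<y<D(A)$, so exactly one $E$ on the path from $A$ to the top has a block $(E,y)$. Use position $i-D(A)+y$ of it.
\end{itemize}
A component has $O(b^2\tau)$ blocks $(E,y)$. Decompose it into heavy paths~\cite{st}, and store these blocks contiguously, path by path, in order of $y$. The path from $A$ to the top meets $O(\log b)$ heavy paths. On each of them, the index of $(E,y)$ minus $y/\ell$ is constant. The map of $A$ therefore needs only $D(A)$, three array indices and $O(\log b)$ numbers of $O(b)$ bits, which give the range of $y/\ell$ and the offset within the component for each heavy path. This is $O(h)$ bits. The number of $(j-1)$-blocks is
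\begin{equation}\label{eq:blocks}
O\Bigl(n'+\frac{n'\tau}{b^2}+\tau\sum_{B\in\mathcal B,\ |B|\le\ell_j}\frac{|B|}{\ell_j}\Bigr).
\end{equation}

\smallskip\noindent\emph{Queries.}
Each $A\in\mathcal A$ is a $j_1$-word, and one cell stores its map. For $j_0<j<j_1$, each $j$-block has one cell. It stores the decomposition of the block into at most two substrings of $j$-words, together with the maps of these words. One probe thus leads from a $j$-block to a $(j-1)$-block.

A $j_0$-block occurs inside a symbol of length at most $\ell_{j_0}$, or across the junction of some $A\in\mathcal A$. Its cell records this occurrence. For each $A\in\mathcal A$ we keep a predecessor structure on the $\ell_{j_0}$-pieces within distance $\ell_{j_0}$ of its junction, of which there are $O(b^2)$. The phase therefore takes $j_1-j_0+O(1)$ probes. The whole query takes $J+O(1+J/b)$ probes, as required.

\smallskip\noindent\emph{Space.}
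Each symbol is owned by at most one phase, and a phase has at most $b$ levels. By~\eqref{eq:blocks}, the total space is
\[
O\Bigl(nb^2+\frac{n\tau}{b}+\tau\sum_B\ \sum_{j\ge0:\ \ell_j\ge|B|}\frac{|B|}{\ell_j}\Bigr),
\]
where $B$ ranges over all symbols and all their children. This is a multiset of size $O(n)$ that does not depend on $\theta$. As $\theta$ and $j$ vary, $\ell_j$ takes each value $h2^i$ with $i\ge0$ once. So the inner sum has average at most $2/b$ over $\theta$. For the best $\theta$ the space is $O(nb^2+n\tau/b)=O(n\tau/b)$.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $L\le\poly(n)$, $R\ge2$, $C_1h\le w=O(h)$ and $\sqrt{\log R}\le t\le\log R$. With or without 2-sided error, the optimal space for $t$ probes is $\Theta(tnR^{1/t}/\log R)$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:poly}. Let $c\ge1$ bound the additive constant in Theorem~\ref{thm:upper}. If $t\ge2c$, apply that theorem with $\tau=R^{1/(t-c)}$, which is at most $4^cR^{1/t}$ because $t^2\ge\log R$. If $t<2c$, then $R=O(1)$, and we store $s$ itself.
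\end{proof}

\section{Extensions and Variants}\label{sec:ext}

\subsection{LZ-based Compression}

A string with a grammar of size $n$ has at most $n$ phrases in its LZ77 parsing~\cite{rytter}. All our lower bounds therefore hold when $n$ bounds the number of phrases instead. So does Lemma~\ref{lem:block}, with phrase boundaries in place of junctions, since the leftmost occurrence of a substring of length at least two crosses a boundary. Corollary~\ref{cor:exponent} thus also gives the optimal space for $t$-probe access to LZ77-compressed strings, up to a $\polylog L$ factor.

\subsection{Remaining Gaps}

We have not determined the space to a constant factor for all parameters. For $L\le\poly(n)$ and $t<\sqrt{\log R}$, our bounds differ either by $O(1)$ probes or by a factor $O(\log R)$ in space. For superpolynomial $L$ they differ by a factor $\polylog L$ in space. For $n$ below about $\log^8L$ we obtain the query time only up to a constant factor, and only for $n^{1+\eps}\le S\le\poly(n)$.

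\appendix

\section{Grammars for Vector-Matrix-Vector Products}\label{app:matrix}

Here we prove Lemma~\ref{lem:matrix}. We encode sums as offsets in a string, in the spirit of the subset-sum strings of Lifshits and Lohrey~\cite{ll}. Lower bounds for vector-matrix-vector products are known~\cite{cklm,nr}. We include a proof for the one-bit version that we need.

\begin{proof}[Lemma~\ref{lem:matrix}]
Number positions from $0$. Choose a prime $p\in[k^{1/4},2k^{1/4}]$ and identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. Let $\chi(x)$ be the parity of $x\bmod p$. For $M\in\mathbb F_p^{k\times k}$ we build a string that holds each $\chi(u^TMv)$, with $u,v\in\mathbb F_p^k$, at a position independent of $M$.

Let $\beta$ be least with $2^\beta>kp^2$, and let $N=2^{2k\beta}$. Write $\langle a,v\rangle$ for the number whose digits in base $2^\beta$ are $a_1,v_1,\dots,a_k,v_k$. Define a string $Z$ of length $N$ by $Z[\langle a,v\rangle]=\chi(\sum_ia_iv_i)$. This character can be computed by reading the bits of the position from the top, while remembering the partial sum and the current $a_i$ modulo $p$. One rule for each state and each bit position gives a grammar for $Z$ of size $O(p^2k\beta)=O(k^2)$.

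Let $M_i$ be row $i$ of $M$. Put $r_i=\langle M_i,0\rangle<N$ and $N_i=N(2p)^i$, and define
\[
Y_0=Z,\qquad Y_i=\bigl(Y_{i-1}\,0^{\,N_i-r_i-|Y_{i-1}|}\bigr)^p .
\]
The runs of zeros are well defined, since $r_i<N_i/2$ and, by induction, $|Y_{i-1}|\le N_i/2$. For each $u$, a copy of $Z$ starts at position $\sum_iu_i(N_i-r_i)$ of $Y_k$. Position $\sum_iu_iN_i+\langle0,v\rangle$ has offset $\langle\sum_iu_iM_i,v\rangle$ in this copy, as no carries occur. It therefore holds $\chi(u^TMv)$.

We have $|Y_k|\le k^{O(k)}$, so the length of each run has $O(k)$ digits in base $p$. All strings $0^{xp^e}$ with $x\le p$ and $e=O(k)$ cost $O(kp)$ rules together. After that, each $Y_i$ costs $O(k+p)$ rules. The total size is $O(k^2)$, plus $2h$ for padding.

For the lower bound, let $M,u,v$ be uniform and fix the coins. A transcript $T$ consists of $t$ addresses and their contents. It determines the set $X_T$ of pairs $(u,v)$ that follow it, and their outputs $f_T(u,v)$, which we write as signs. With $\omega=e^{2\pi i/p}$ and $x\in\mathbb F_p\setminus\{0\}$, put
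\[
\Sigma_{T,x}(M)=\sum_{(u,v)\in X_T}f_T(u,v)\,\omega^{x\,u^TMv}.
\]
For at least a $1/6$ fraction of all $M$, right answers outnumber wrong ones by at least $p^{2k}/6$. For such an $M$, the at most $S^t$ transcripts consistent with its memory partition the queries. The function $(-1)^\chi$ on $\mathbb F_p$ has mean $1/p$, and its other Fourier coefficients have modulus at most $1$. As $p$ is large, some $T$ and some $x\ne0$ satisfy $|\Sigma_{T,x}(M)|\ge p^{2k}/(7pS^t)$.

Now fix $T$ and $x$, and let $M$ be uniform. In the expansion of $\E|\Sigma_{T,x}|^{2k}$, each term is a sign times an expectation that equals $0$ or $1$. So this moment is largest when $X_T$ contains all pairs and $f_T=1$. In that case $\Sigma_{T,x}(M)=p^{2k-\operatorname{rank}M}$. At most $p^{2kr}$ matrices have rank $r$, so $\E|\Sigma_{T,x}|^{2k}\le(k+1)p^{3k^2}$. Markov's inequality and a union bound over $T$ and $x$ give
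\[
\frac16\le p\,(S2^w)^t\,(7pS^t)^{2k}\,(k+1)\,p^{-k^2}.
\]
Taking logarithms, $tw+(2k+1)t\log S\ge(k^2-O(k))\log p$.
\end{proof}

\section{Remaining Proof for Less-Compressible Strings}\label{app:list}

\begin{proof}[Lemma~\ref{lem:list}]
Choose the leaves and the permutations independently and uniformly. It suffices to show that the property holds with probability at least $1/2$. Put $D=m^2(d+1)=O(\log^3n)$, $r=\lceil\log^4n\rceil$ and $\Lambda=9Dr$.

Suppose the property fails for $(j,Z,f)$. For an $m$-subset $Z'\subseteq Z$, say that $u$ \emph{matches} if $g_{j,u}$ agrees with $f$ on at least $0.55m$ positions of $Z'$. By Markov's inequality, each of the more than $\Lambda$ offending indices matches a random $Z'$ with probability at least $1-0.4/0.45=1/9$. So some $Z'$ has at least $Dr$ matching indices.

The paths from $g_{j,u}$ to the positions of $Z'$ form a tree with at most $m$ nodes per level. Its shape does not depend on $u$, and the label of each node is a bijective function of $u$. Let $T_u$ be the set of pairs (level, label) in this tree. Then $T_u$ meets $T_{u'}$ for at most $D$ indices $u'$, counting $u$ itself. Choosing greedily, we find $r$ matching indices whose sets $T_u$ are pairwise disjoint.

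We bound the probability of this for fixed $j$, $Z'$, $f|_{Z'}$ and $u_1,\dots,u_r$. Reveal the trees one after another, each from the top down, and stop if a tree meets an earlier one. Suppose the labels on the current level of the current tree are distinct and avoid the earlier trees. Then each permutation value needed next is new, and is uniform over at least $W-rm\ge W/2$ values. Two nodes of the next level can share a label only if one is a left child and the other a right child. This has probability at most $2m^2/W$.

If no label repeats on any level and the earlier trees are avoided, then the $m$ characters are new independent uniform bits. By Hoeffding's inequality they match with probability at most $e^{-m/200}\le1/W$. Given the past, each $u_i$ therefore avoids the earlier trees and matches with probability at most $3D/W$.

A union bound shows that the property fails with probability at most
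\[
(d+1)(2L)^m\binom Wr\Bigl(\frac{3D}{W}\Bigr)^r\le2^{O(\log^2n)}\Bigl(\frac{3eD}{r}\Bigr)^r,
\]
which is less than $1/2$ for large $n$.
\end{proof}

\end{document}
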